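\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}\def\calC{{\mathcal C}}\def\calT{{\mathcal T}}
\def\calX{{\mathcal X}}\def\calY{{\mathcal Y}}\def\calZ{{\mathcal Z}}
\def\dbN{{\mathbb N}}\def\dbQ{{\mathbb Q}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Exceptional sets and pairs of cubes]{An elementary relation between
exceptional sets for sums of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11B13, 11B75}
\keywords{Exceptional sets, Waring's problem, sums of cubes}
\begin{abstract}
Kawada and Wooley deduced, from the known bound for the exceptional set for
four cubes, that all but $O(N^{3/7})$ of the natural numbers up to $N$ are
sums of six positive cubes. We make this deduction, with no loss in the
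exponent, by one application of Cauchy's inequality together with divisor
estimates. The deduction uses no exponential sums.
\end{abstract}
\maketitle

\section{Introduction}
If $n$ is not a sum of six positive cubes, then none of the integers
$n-x^3-y^3$, with $x,y\in\dbN$, is a sum of four. A bound for the number of
exceptions in the four cube problem therefore gives one in the six cube
problem, once it is known that these differences take many distinct values.
This is the principle of Kawada and Wooley \cite{KW}, who obtain the required
information from the circle method combined with a differencing argument of
Davenport. The purpose of this note is to obtain it by a short direct count.

\begin{theorem}\label{thm1}
Let $P\ge 4$ be an integer, and let $\calZ$ be a set of $Z$ integers. Then the
number $D$ of distinct values of $n-x^3-y^3$, with $n\in\calZ$ and
$1\le x,y\le P$, satisfies
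\begin{equation}\label{1.1}
D\gg P^{2-\eps}\min\{Z^{1/2},P\}.
\end{equation}
\end{theorem}

The idea of the proof is as follows. When the sums $x_1+y_1$ and $x_2+y_2$ are
fixed, the equation $n_1-x_1^3-y_1^3=n_2-x_2^3-y_2^3$ defines a conic, and this
has few integral points unless it degenerates. Fixing the two sums costs a
factor $P^2$, which is too much. We therefore compare two pairs only when their
sums have a common divisor $r$ of size $R$, and the cost falls to $(P/R)^2$.
Choosing $r$ costs almost nothing, because $r$ must divide $n_1-n_2$. The price
is a factor $R$ in Cauchy's inequality, and $R=Z^{1/2}$ gives (\ref{1.1}).

Let $E_s(N)$ count the natural numbers up to $N$ that are not sums of $s$
positive cubes, and put $\nu=2982+56\sqrt{2833}$. Refining work of Br\"udern
\cite{Bru1991}, Wooley \cite[Theorem 1.3]{Woo2000} proved that
\begin{equation}\label{1.2}
E_4(N)\ll N^{37/42-\tau}\qquad (0<\tau<1/\nu).
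\end{equation}
We quote this bound, just as is done in \cite{KW}. Theorem \ref{thm1} turns it
at once into the principal conclusion of that paper.

\begin{theorem}[Kawada and Wooley]\label{thm2}
Whenever $0<\tau<1/\nu$, one has $E_6(N)\ll N^{3/7-2\tau}$.
\end{theorem}

This is the new assertion in \cite[Theorem 1.4]{KW}, the exponent known
earlier being $23/42$ (see \cite[equation (1.3)]{BKW}). The original proof has
two stages. The passage from four cubes to five uses Weyl's inequality, the
major arc approximation to the cubic Weyl sum, bounds for complete exponential
sums, and a pruning lemma of Br\"udern \cite{Bru1988}. The passage from five
cubes to six uses Davenport's method \cite{Dav}. None of these tools enters
our proof, which goes directly from four cubes to six and is complete at the
end of \S3. Wooley \cite[Theorem 1.3]{Woo2015} has since shown that one may
take $\tau=1/2725.15\dots$ in both estimates, by improving (\ref{1.2}) and
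again appealing to \cite{KW}. Given his version of (\ref{1.2}), our argument
likewise yields Theorem \ref{thm2} for every smaller $\tau$.

The methods of \cite{KW} also apply to suitable subsets of the cubes, and ours
retains this feature. For $\calA\subseteq\dbN$, write
$\overline\calA=\dbN\setminus\calA$, and let $|\calA|_a^b$ be the cardinality
of $\calA\cap(a,b]$. As in \cite{KW}, a set $\calC$ of positive cubes has
\emph{high density} if $|\calC|_0^N>N^{1/3-\eps}$ for each $\eps>0$ and all
large $N$. In \S4 we prove the following result, which contains the first
estimate in each of parts (b) and (c) of \cite[Theorem 1.3]{KW}. The other
estimates of that theorem are not pursued here.

\begin{theorem}\label{thm3}
Suppose that $\calC$ is a set of cubes of high density, and that
$\calA\subseteq\dbN$ satisfies $|\overline\calA|_0^N\ll N^\theta$ for some
$\theta<1$. Then, for large $N$,
\begin{align*}
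\bigl|\overline{\calA+\calC+\calC}\bigr|_{2N}^{3N}
&\ll N^{\eps-4/3}\bigl(|\overline\calA|_N^{3N}\bigr)^2,\\
\bigl|\overline{\calA+\calC+\calC+\calC}\bigr|_{4N}^{6N}
&\ll N^{\eps-5/3}\bigl(|\overline\calA|_N^{6N}\bigr)^2.
\end{align*}
\end{theorem}

Besides (\ref{1.2}) and Theorem \ref{thm2}, the statement of
\cite[Theorem 1.4]{KW} includes the previously known bound
$E_5(N)\ll N^{5/7-\tau}$. Our count needs a pair of cubes, and it neither uses
nor yields this bound. For completeness we prove it in \S5 by the usual
analytic method, and we claim no simplification there.

The ingredients of the count have a long history. The use of Cauchy's
inequality to compare exceptional sets is taken from \cite{KW}, and the use of
divisor estimates for differences of exceptional integers comes from Wooley
\cite{Woo2002}. A sum of two cubes is made quadratic by fixing $x+y$ in the
proofs of the seven cube theorem by Linnik \cite{Lin} and Watson \cite{Wat},
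where several such sums are given a common factor. The same substitution
occurs in Hooley's work \cite{Hoo} on four cubes, and recently in that of
Ding, Li, Liu, Sun and Zhao \cite{DLLSZ} on eight cubes of primes. The bound
for points on conics goes back to Estermann \cite{Est}. What appears to be new
is their combination with an average over the common divisor $r$. The related
problem of adding a single cube to an arbitrary set is treated, by the circle
method, in work of Br\"udern and Rydin Myerson \cite{BM}.

A statement containing $\eps$ is asserted for every $\eps>0$, so that $\eps$
need not have the same value at each occurrence. Implicit constants may depend
on $\eps$ and $\tau$, and in \S4 on $\calA$, $\calC$ and a parameter $\eta$,
but never on $\calZ$. We write $[\beta]$ for the integer part of $\beta$, and
$e(\beta)$ for $e^{2\pi i\beta}$. By the \emph{divisor estimate} we mean the
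bound $d(m)\ll m^\eps$ for the number of divisors of $m$.

\section{The basic inequality}
We first recall Estermann's bound, together with its standard proof.

\begin{lemma}\label{lem1}
Let $a,b,c$ be integers with $1\le a,b,|c|\le B$. Then the equation
$at^2-bu^2=c$ has $O(B^\eps)$ solutions in integers $t,u$ with $1\le t,u\le B$.
\end{lemma}

\begin{proof}
Given a solution, put $\xi=at+u\sqrt{ab}$, so that $1\le\xi\le 2B^2$. Since
$at-u\sqrt{ab}=ac/\xi$, the number $\xi$ determines the solution. If $ab$ is a
square, then $\xi$ is a divisor of $ac$. If not, then $\xi$ generates an ideal
of norm $|ac|$ in the ring of integers of $\dbQ(\sqrt{ab})$, and there are at
most $d(|ac|)$ such ideals. The ratio of two positive generators of an ideal is
a power of the fundamental unit, which is at least $\frac12(1+\sqrt5)$. Each
ideal thus accounts for $O(\log 2B)$ values of $\xi$. In both cases the divisor
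estimate completes the proof.
\end{proof}

The next lemma contains the whole of the counting argument.

\begin{lemma}\label{lem2}
Let $P$ and $R$ be natural numbers, and let $\calZ$ be a set of $Z$ integers,
where $1\le Z\le R^2$. Let $\calT$ be a set of $T$ integral triples $(r,x,y)$
satisfying
\begin{equation}\label{2.1}
R<r\le 2R,\qquad 1\le y<x\le P,\qquad r\mid x+y.
\end{equation}
Then the number $D$ of distinct values of $n-x^3-y^3$, with $n\in\calZ$ and
$(r,x,y)\in\calT$, satisfies
$$D\gg ZT^2R^{-1}P^{-2-\eps}.$$
\end{lemma}

\begin{proof}
The map $(n,r,x,y)\mapsto(r,\,n-x^3-y^3)$ takes at most $RD$ values on the $ZT$
elements of $\calZ\times\calT$. Hence, by Cauchy's inequality,
\begin{equation}\label{2.2}
(ZT)^2\le RDS,
\end{equation}
where $S$ counts the solutions of
\begin{equation}\label{2.3}
n_1-n_2=(x_1^3+y_1^3)-(x_2^3+y_2^3)
\end{equation}
with $n_i\in\calZ$ and $(r,x_i,y_i)\in\calT$ $(i=1,2)$. Here $r$ is one of the
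variables counted, and is common to the two triples. Put $s_i=x_i+y_i$ and
$t_i=x_i-y_i$. These are positive integers not exceeding $2P$, and they
determine $x_i$ and $y_i$. The equation (\ref{2.3}) becomes
\begin{equation}\label{2.4}
4(n_1-n_2)=s_1^3-s_2^3+3(s_1t_1^2-s_2t_2^2).
\end{equation}

Consider first the solutions with $s_1t_1^2=s_2t_2^2$. There are $O(ZP^2)$
choices for $n_1$, $s_1$ and $t_1$. Each of $r$, $s_2$ and $t_2$ divides
$s_1t_1^2$, so these may be chosen in $O(P^\eps)$ ways, and then (\ref{2.4})
determines $n_2$. There are thus $O(ZP^{2+\eps})$ such solutions.

Now consider those with $s_1t_1^2\ne s_2t_2^2$. Since $r$ divides $x_i+y_i$, it
divides $x_i^3+y_i^3$. So (\ref{2.3}) shows that $r\mid n_1-n_2$, and also that
$|n_1-n_2|\le 2P^3$. Separating the cases $n_1=n_2$ and $n_1\ne n_2$, we see
from the divisor estimate that the number of choices for $n_1$, $n_2$ and $r$
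is
$$\ll RZ+P^\eps Z^2\ll P^\eps R^2Z.$$
As $s_1$ and $s_2$ are multiples of $r$, they may then be chosen in at most
$(2P/R)^2$ ways. The equation (\ref{2.4}) now fixes the non-zero integer
$s_1t_1^2-s_2t_2^2$, so Lemma \ref{lem1}, with $B=8P^3$, leaves $O(P^\eps)$
choices for $t_1$ and $t_2$. Again there are $O(ZP^{2+\eps})$ solutions.

Thus $S\ll ZP^{2+\eps}$, and the lemma follows from (\ref{2.2}).
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm1}]
We may suppose that $1\le Z\le[P/4]^2$, since cutting a larger set down to this
size changes the right hand side of (\ref{1.1}) by a bounded factor. Put
$R=\lceil Z^{1/2}\rceil$, so that $R\le P/4$, and let $\calT$ consist of all
triples satisfying (\ref{2.1}). Given $r\in(R,2R]$ and $y\le P/2$, the interval
$(P/2,P]$ contains at least $[P/(2r)]\ge P/(8R)$ integers $x$ with $r\mid x+y$.
Hence $T\gg P^2$, and Lemma \ref{lem2} gives $D\gg Z^{1/2}P^{2-\eps}$.
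\end{proof}

\section{Consequences for sums of six cubes}
It remains only to apply Theorem \ref{thm1} to the exceptional set itself.

\begin{proof}[The proof of Theorem \ref{thm2}]
Let $N$ be large, put $P=[(N/2)^{1/3}]$, and let $\calZ$ be the set of integers
in $(N,2N]$ that are not sums of six positive cubes. When $n\in\calZ$ and
$1\le x,y\le P$, the integer $n-x^3-y^3$ lies in $[1,2N]$ and is not a sum of
four positive cubes. Theorem \ref{thm1} therefore gives
$$P^{2-\eps}\min\{Z^{1/2},P\}\ll E_4(2N).$$
By (\ref{1.2}), the right hand side is $O(P^{37/14})$, so the minimum cannot be
$P$ when $N$ is large. Consequently
$$Z\ll N^{\eps-4/3}E_4(2N)^2.$$
Choose $\sigma$ with $\tau<\sigma<1/\nu$, and apply (\ref{1.2}) with $\sigma$
in place of $\tau$. Since $\frac{37}{21}-\frac43=\frac37$, we obtain
$$E_6(2N)-E_6(N)=Z\ll N^{3/7-2\sigma+\eps}.$$
The theorem follows on taking $\eps=2(\sigma-\tau)$ and summing over dyadic
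intervals.
\end{proof}

\section{High-density subsets of the cubes}
Lemma \ref{lem2} allows any set of triples. To restrict the cubes to $\calC$,
we therefore need only show that enough triples survive.

\begin{lemma}\label{lem3}
Let $\calC$ be a set of cubes of high density, let $P$ be a large integer, and
put $\calX=\{x\le P:x^3\in\calC\}$. Then \eqref{1.1} remains valid when $x$ and
$y$ are restricted to $\calX$.
\end{lemma}

\begin{proof}
Fix $\eta$ with $0<\eta<\frac1{10}$. For large $P$, the cardinality $X$ of
$\calX$ exceeds $P^{1-\eta}$. At the cost of a factor $O(P^{2\eta})$ in
(\ref{1.1}), we may suppose that $1\le Z\le P^{2-4\eta}$. Put
$R=\lceil\max\{Z^{1/2},P^{2\eta}\}\rceil$, so that
$$P^{2\eta}\le R\le 2P^{1-2\eta}\qquad\text{and}\qquad R\ll P^{2\eta}Z^{1/2}.$$

Write $g(\alpha)=\sum_{x\in\calX}e(\alpha x)$, and for each prime $p$ let $U_p$
count the pairs $x,y\in\calX$ with $p\mid x+y$. By orthogonality,
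$$pU_p=\sum_{a=0}^{p-1}g(a/p)^2\ge X^2-\sum_{a=1}^{p-1}|g(a/p)|^2.$$
The large sieve inequality \cite{MV} states that the sum of $|g(a/q)|^2$ over
the reduced fractions $a/q\in(0,1]$ with $q\le Q$ is at most $(P+Q^2)X$. By
Chebyshev's estimate, there is therefore an absolute constant $c>0$ for which
$$2R\sum_{R<p\le 2R}U_p\ge \frac{cRX^2}{\log P}-(P+4R^2)X\gg\frac{RX^2}{\log P}.$$
The pairs with $x=y$ contribute $O(XP^\eps)$ to the sum of the $U_p$. So, by
symmetry, there are $\gg P^{2-3\eta}$ triples (\ref{2.1}) with $x,y\in\calX$.
Lemma \ref{lem2} gives $D\gg Z^{1/2}P^{2-8\eta-\eps}$, and this suffices
because $\eta$ is arbitrarily small.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm3}]
Put $P=[(N/2)^{1/3}]$, and let $\calZ$ be the set of integers in $(2N,3N]$
lying outside $\calA+\calC+\calC$. The integers counted in Lemma \ref{lem3}
then lie in $\overline\calA\cap(N,3N]$, whence
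$$P^{2-\eps}\min\{Z^{1/2},P\}\ll|\overline\calA|_N^{3N}.$$
Since $\theta<1$, the minimum is not $P$, and the first estimate follows.

Next let $\calZ$ be the set of integers in $(4N,6N]$ lying outside
$\calA+\calC+\calC+\calC$, and put $\calY=\{n-z^3:n\in\calZ,\ z\in\calX\}$. In
any solution of $n_1-z_1^3=n_2-z_2^3$ with $n_1\ne n_2$, the integer $z_1-z_2$
divides $n_1-n_2$, and these two differences determine $z_1$ and $z_2$. The
equation thus has $O(ZX+P^\eps Z^2)$ solutions with $n_i\in\calZ$ and
$z_i\in\calX$. By Cauchy's inequality, the set $\calY$ has
$\gg P^{1-\eps}\min\{Z,P\}$ elements. Applying Lemma \ref{lem3} to $\calY$, we
find that
$$P^{2-\eps}\min\{(PZ)^{1/2},P\}\ll|\overline\calA|_N^{6N},$$
and the second estimate follows in the same way as the first.
\end{proof}

\section{Further remarks on sums of five cubes}
We finish by showing that $E_5(N)\ll N^{5/7-\tau}$ for $0<\tau<1/\nu$. Nothing
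above depends on this section. The argument is that of \cite[Lemma 3.1]{KW},
with Fej\'er's kernel standing in for the lemma of \cite{Bru1988}.

Let $\calZ$ be the set of integers in $(N,2N]$ that are not sums of five
positive cubes, let $Z$ be its cardinality, and put $P=[N^{1/3}]$. Write
$$f(\alpha)=\sum_{1\le x\le P}e(\alpha x^3)\qquad\text{and}\qquad
K(\alpha)=\sum_{n\in\calZ}e(\alpha n).$$
None of the integers $n-x^3$ is a sum of four positive cubes, so Cauchy's
inequality and orthogonality give
\begin{equation}\label{5.1}
(ZP)^2\le E_4(2N)\int_0^1|f(\alpha)K(\alpha)|^2\,d\alpha .
\end{equation}

Given $\alpha$, Dirichlet's theorem supplies coprime integers $a$ and $q\ge 1$
for which $M=q+P^3|q\alpha-a|$ is at most $2P^{3/2}$. Theorems 4.1 and 4.2 and
Lemma 2.8 of \cite{Vau} combine to give the standard estimate
$$f(\alpha)\ll PM^{-1/3}+M^{1/2+\eps}.$$
Thus $|f(\alpha)|^2\ll P^{3/2+\eps}$ when $M>P^{3/4}$, and otherwise
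$|f(\alpha)|^2\ll P^{9/4}/M$. For each power of two $Q$ with
$1\le Q\le 2P^{3/4}$, put $H=[P^3/(2Q)]$ and
$$F_Q(\beta)=H^{-1}\Bigl|\sum_{1\le h\le H}e(h\beta)\Bigr|^2.$$
If $M\le Q<2M$, then $q\le Q$ and $H|q\alpha-a|\le\frac12$, so that
$F_Q(q\alpha)\gg P^3/M$. Hence, uniformly in $\alpha$,
$$|f(\alpha)|^2\ll P^{3/2+\eps}+P^{-3/4}\sum_Q\sum_{q\le Q}F_Q(q\alpha).$$

The Fourier coefficients of $F_Q$ lie in $[0,1]$, so the integral of
$F_Q(q\alpha)|K(\alpha)|^2$ over $[0,1]$ is at most the number of pairs
$n_1,n_2\in\calZ$ with $q\mid n_1-n_2$. Summed over $q\le Q$, this is
$O(QZ+P^\eps Z^2)$. The integral in (\ref{5.1}) is therefore
$O(P^{3/2+\eps}Z+P^{\eps-3/4}Z^2)$, and so
$$Z\ll N^{\eps-1/6}E_4(2N)+N^{\eps-11/12}E_4(2N)Z.$$
Since $\frac{37}{42}<\frac{11}{12}$, it follows from (\ref{1.2}) that the last
term can be absorbed on the left. As $\frac{37}{42}-\frac16=\frac57$, the bound
for $E_5(N)$ now follows from (\ref{1.2}) by dyadic summation, as in \S3.

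\end{document}
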